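\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\FV}{\mathsf{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Hermitian-Einstein metrics without ellipticity]{Affine Hermitian-Einstein Metrics without Ellipticity or Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Donaldson \cite{Don} and Uhlenbeck-Yau \cite{UY}, a stable holomorphic vector bundle over a compact K\"ahler manifold carries a Hermitian-Einstein metric. Li-Yau \cite{LY} extended this to Gauduchon manifolds, and Loftin \cite{Lof} proved the real counterpart. Let $M$ be a compact connected affine manifold with a Riemannian metric $g$, put $a^{ij}=\frac14g^{ij}$, and let $E\to M$ be a flat complex vector bundle of rank $r$. A Hermitian metric $h$ on $E$ is \emph{affine Hermitian-Einstein} if, in affine coordinates and a locally constant frame,
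\begin{equation}\label{HE}
K(h):=-a^{ij}\,\partial_j(h^{-1}\partial_ih)=\gamma I
\end{equation}
for a constant $\gamma$. Loftin solves (\ref{HE}) when $M$ has a parallel volume form $\nu$, the metric $g$ is smooth and affine Gauduchon, and $E$ is stable. There are extensions to principal bundles \cite{BL}, Higgs bundles \cite{BLS} and some noncompact manifolds \cite{SZZ}, and a parallel theory of affine harmonic maps \cite{JS}. These all rest on elliptic or parabolic estimates for a smooth metric.

We determine when (\ref{HE}) can be solved if $a$ is only a \emph{cometric}, that is, a bounded, Borel, positive semidefinite section of $S^2TM$. The rank of $a$ may vary, its image need satisfy no bracket or integrability condition, and $M$ need not have a parallel volume form.

At this level of generality the equation is read along the paths of a diffusion, as in the probabilistic theory of harmonic maps \cite{Ken}. Let $L=a^{ij}\partial_i\partial_j$. An \emph{$L$-diffusion} is a Feller process $X_t$ on $M$, with continuous paths, such that $\varphi(X_t)-\int_0^tL\varphi(X_s)\,ds$ is a martingale for all smooth $\varphi$. We take it as part of the data. It exists and is unique if $a$ is smooth \cite{SV}. It exists if $a$ is Borel and uniformly positive \cite{Kry}, though it need not then be unique \cite{Nad}. A \emph{Gauduchon measure} is an ergodic invariant probability measure $m$ of $X$; there always is one. In Loftin's setting $m$ is a multiple of $\omega_g^{\dim M}/\nu$.

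Start $X$ with law $m$, and let $A_t\colon E_{X_0}\to E_{X_t}$ be parallel transport along the path. A measurable metric $h$ gives a process
$$Y_t=A_t^*h(X_t)$$
in the symmetric space of metrics on $E_{X_0}$. We call $h$ \emph{affine Hermitian-Einstein} if $e^{\gamma t}Y_t$ is a martingale in this space. For smooth $h$, It\^o's formula shows that this means (\ref{HE}) holds $m$-almost everywhere. We call $h$ \emph{weakly Hermitian-Einstein} if $Y_t/(\det Y_t)^{1/r}$ is a martingale; this is the trace-free part of (\ref{HE}). A metric is \emph{admissible} if its distance to a smooth metric is bounded by a function $w$ with $\int Lw\,dm=0$, in the sense of Section \ref{parts}. Metrics at bounded distance are admissible. The condition serves to exclude point singularities, which the diffusion does not see even when $g$ is smooth.

A \emph{flat family} of rank $j$ is a measurable family $\eta$ of probability measures $\eta_x$ on the Grassmannians $\Gr_j(E_x)$ such that $(A_t)_*\eta_{X_0}=\eta_{X_t}$ almost surely for each $t$. It is \emph{proper} if $0<j<r$. Fix a smooth metric $h_0$. For $F\subset E_x$, extended to be locally constant near $x$, put $\kappa(F)=-(L\log\det h_0|_F)(x)$. The \emph{slope} of $\eta$ is
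$$\mu(\eta)=\frac1j\int_M\int\kappa(F)\,d\eta_x(F)\,dm(x).$$
A \emph{flat subbundle} is a flat family of point masses, and \emph{stable} and \emph{polystable} are defined as usual by flat subbundles. In Loftin's setting these are his notions (Section \ref{measurable}). Suppose instead that $\eta_x$ is uniform on a finite set $\Sigma_x$, and that no family of proper subsets of the $\Sigma_x$ is flat. Then $\Sigma$ is an ergodic finite measurable cover of $M$, and we call its tautological bundle a \emph{virtual flat subbundle}. Finally, $E$ is \emph{totally stable} if $\mu(\eta)<\mu(E)$ for every proper flat family. We prove the following.

\begin{thm}\label{main}
Let $M$ be a compact affine manifold with a cometric, an $L$-diffusion and a Gauduchon measure. A flat complex vector bundle $E\to M$ has an admissible affine Hermitian-Einstein metric if and only if
\begin{enumerate}
\item[(a)] $E$ is polystable, and
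\item[(b)] for every virtual flat subbundle $F$ with $\mu(F)=\mu(E)$, the line bundle $\det F$ has an admissible affine Hermitian-Einstein metric.
\end{enumerate}
The metric is unique up to measurable flat automorphisms. If every proper virtual flat subbundle has slope less than $\mu(E)$, then $E$ has an admissible weakly Hermitian-Einstein metric, with no further condition.
\end{thm}

Condition (b) is the linear scalar equation $Lv=\text{const}-\kappa$ on a finite cover. So the only obstruction created by the loss of ellipticity is abelian. It vanishes for every uniformly positive cometric, however rough.

\begin{thm}\label{rough}
Let $g$ be a Borel Riemannian metric on a compact affine manifold, with $g$ and $g^{-1}$ bounded, and fix any $L$-diffusion. Its Gauduchon measure is unique, and flat subbundles are the ordinary ones. A flat bundle $E$ has a H\"older continuous affine Hermitian-Einstein metric if and only if it is polystable. If $g$ is smooth, so is this metric.
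\end{thm}

This contains Loftin's theorem. For smooth degenerate cometrics the metric of Theorem \ref{main} is defined only almost everywhere. Nevertheless stability can replace ellipticity as a source of regularity.

\begin{thm}\label{holder}
Let $a$ be a smooth cometric, and suppose $E$ is totally stable for every Gauduchon measure. Then there is a unique continuous metric $h$ on $E$, defined on all of $M$, with $\det h=\det h_0$, which is weakly Hermitian-Einstein for the diffusion started at any point. It is H\"older continuous, and the normalized heat flow converges to it uniformly at an exponential rate.
\end{thm}

One would like to drop (b), at least after prescribing $\det h$. This is impossible.

\begin{thm}\label{example}
There is a compact special affine $5$-manifold with a smooth cometric, whose parallel volume is a Gauduchon measure, carrying a flat bundle $E$ of rank $2$ with the following properties. The holonomy of $\det E$ is finite, $E$ has no proper flat subbundle, and $E$ has no admissible weakly Hermitian-Einstein metric.
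\end{thm}

The continuity method in \cite{UY,Lof} needs a subsolution estimate and Rellich's theorem to produce a destabilizing subbundle, and neither is available here. We use the heat flow and pass to limits of its probability distributions. The main step is Lemma \ref{gap}: along a martingale of metrics, a wide gap in the spectrum persists and its spectral projection hardly moves. Its constants involve nothing about $L$, and it makes the limiting distribution a flat family.

Sections \ref{mart} to \ref{parts} develop the calculus, and Section \ref{easy} proves necessity and uniqueness. Sections \ref{flow} to \ref{conv} treat totally stable bundles. Section \ref{stable} finishes the proof of Theorem \ref{main}, using Zimmer's algebraic hull \cite{Zim}. The last three sections prove Theorems \ref{rough}, \ref{holder} and \ref{example}. The proof of Theorem \ref{main} uses only the axioms in Section \ref{flat}, so it applies equally to operators with drift on any compact manifold and to connections that are not flat.

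We also mention some related work on harmonic maps. Corlette's theorem \cite{Cor} concerns the Laplacian of a smooth metric, for which all slopes vanish. Gromov \cite{Gro} and Corlette-Zimmer \cite{CZ} treat foliations with an invariant transverse measure. The $C^0$ estimate for Theorem \ref{holder} goes through an expansion property close to the stability condition of Riestenberg-Smillie \cite{RS}, who obtain from it harmonic maps on Riemannian manifolds.

\section{Martingales of metrics}\label{mart}

Let $\Hh$ be the space of positive definite Hermitian $r\times r$ matrices, with the Riemannian metric $\tr(Y^{-1}\dot Y)^2$. It is a Hadamard manifold, and the product of a line with $\{\det=1\}$. Its geodesics are the curves $Ye^{s\beta}$, and dots denote derivatives along geodesics. For $Z,Y\in\Hh$ let $\lambda_1\ge\dots\ge\lambda_r$ be the logarithms of the eigenvalues of $f=Z^{-1}Y$, so that $d(Z,Y)^2=\sum\lambda_i^2$. The letter $c$ denotes constants depending only on $r$.

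We use stochastic calculus as in \cite{Eme}. All semimartingales are continuous, and $\FV(W)$ is the finite variation part of a real semimartingale $W$. Let $Y$ be a semimartingale in $\Hh$, or in a product of such spaces, and let $\psi$ be smooth. Then $\psi(Y)$ has quadratic variation $\int\dot\psi^2$, and $\FV\psi(Y)$ is $\frac12\int\ddot\psi$ plus the integral of $d\psi$ against the drift of $Y$. Here quadratic forms are evaluated on $(dY,dY)$. A \emph{martingale} in $\Hh$ is a semimartingale without drift. Martingales are preserved by totally geodesic maps, and by uniform limits in probability.

If $W\ge0$ and the total variation of $\FV(W)$ on $[0,\tau]$ has mean at most $\Delta$, optional stopping gives
\begin{equation}\label{maximal}
\Pb\Big(W_0\le b,\ \sup_{[0,\tau]}W\ge b'\Big)\le(b+\Delta)/b'.
\end{equation}

\begin{prop}\label{terminal}
Suppose all real martingales of the filtration $(\Ff_s)$ are continuous. Let $\xi\in\Hh$ be $\Ff_t$-measurable with $\Ex\,d(I,\xi)<\infty$. Then there is a unique martingale $Y$ on $[0,t]$ with $Y_t=\xi$ and $d(I,Y)$ of class (D). If $Y,Y'$ are two martingales of this kind and $\psi$ is convex and Lipschitz on $\Hh\times\Hh$, then $\psi(Y,Y')$ is a submartingale of class (D).
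\end{prop}

\begin{proof}
For such filtrations, Arnaudon \cite{Arn} proves that a random variable with values in a compact convex set with convex geometry, such as a ball of $\Hh$, is the terminal value of a martingale in that set. This handles bounded $\xi$. Convex functions of martingales are local submartingales, which gives the last assertion and, with $\psi=d$, uniqueness. For general $\xi$, approximate by bounded variables and apply Doob's inequality to $d(Y,Y')$.
\end{proof}

We measure distance with Sra's $S$-divergence \cite{Sra},
$$\phi(Z,Y)=\log\det\frac{Z+Y}2-\frac12\log\det ZY=\sum_i\log\cosh\frac{\lambda_i}2.$$
It is smooth, nonnegative and Lipschitz, and $d\le2\phi+c$. Put
$$u(Z,Y)=(Z+Y)^{-1}Y=(I+f)^{-1}f.$$
Let $Z$ and $Y$ move along geodesics, with $\alpha=Z^{-1}\dot Z$ and $\beta=Y^{-1}\dot Y$. Then
\begin{equation}\label{fdot}
\dot f=f\beta-\alpha f,\qquad\ddot f=\dot f\beta-\alpha\dot f.
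\end{equation}
The $Z$-adjoint of $\dot f$ is $f(\beta-\alpha)$. Also $\dot\phi=\tr[(u-\frac12)(\beta-\alpha)]$ and $\dot u=(I+f)^{-1}\dot f(I+f)^{-1}$. Hence, in a $Z$-orthonormal eigenbasis of $f$,
\begin{equation}\label{hess}
\ddot\phi=\tr[\dot u(\beta-\alpha)]=\sum_{i,j}\frac{|\dot f_{ij}|^2}{(1+f_i)f_j(1+f_j)}.
\end{equation}
In particular $\phi$ is convex.

\begin{lem}\label{parallel}
Let $Y,Y'$ be martingales on $[0,\tau]$, let $f=Y^{-1}Y'$, and let $\Delta=\Ex\,\FV_\tau\phi(Y,Y')$. If $\sigma\le\tau$ is the exit time of $(Y,Y')$ from a compact set $\mathcal K$, then $\Ex|f_\sigma-f_0|\le C_{\mathcal K}\sqrt\Delta$.
\end{lem}

\begin{proof}
On $\mathcal K$ we have $|\dot f|^2\le C\ddot\phi$ and $|\ddot f|\le C|\dot f|(|\alpha|+|\beta|)$, by (\ref{fdot}) and (\ref{hess}). Since $d(I,\cdot)^2$ is uniformly convex, the quadratic variations of $Y$ and $Y'$ up to time $\sigma$ have mean at most $C$. Apply It\^o's formula to $f$ and use the Cauchy-Schwarz inequality.
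\end{proof}

For $n\in\re$ write $\phi_n(Z,Y)=\phi(Z,e^{-n}Y)$ and $u_n(Z,Y)=u(Z,e^{-n}Y)$. When no $\lambda_i$ is near $n$, the endomorphism $u_n$ is close to the spectral projection for the $\lambda_i>n$. Fix $Z=I$, and put
$$\xi=Y^{-1/2}\dot YY^{-1/2},\qquad p_n=(u_n(I-u_n))^{1/2}.$$
Differentiating $I-u_n=(I+e^{-n}Y)^{-1}$ gives
$$\dot u_n=p_n\xi p_n,\qquad \ddot u_n=p_n\xi(I-2u_n)\xi p_n.$$
If $x_i$ are the eigenvalues of $u_n$, then (\ref{hess}) reads $\ddot\phi_n=\sum x_i(1-x_j)|\xi_{ij}|^2$. Since $x_i(1-x_i)\le x_i(1-x_j)+x_j(1-x_i)$, we obtain
\begin{equation}\label{udot}
|\dot u_n|^2\le|p_n\xi|^2,\qquad|\ddot u_n|\le|p_n\xi|^2,\qquad|p_n\xi|^2\le2\ddot\phi_n.
\end{equation}
The eigenvalues of $p_n^2$ lie between $\frac14e^{-|\lambda_i-n|}$ and $e^{-|\lambda_i-n|}$.

\begin{lem}\label{gap}
Let $Y$ be a martingale on $[0,\tau]$ such that $\Ex\,\FV_\tau\phi_n(I,Y)\le\Delta$ for all $n\in\re$. Fix $n$ and $G\ge3$, and let $\Gamma$ be the event that no $\lambda_i(I,Y_0)$ is within $2G$ of $n$. Then
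$$\Ex\big[1_\Gamma\,|u_n(I,Y_\tau)-u_n(I,Y_0)|\big]\le C(r,\Delta)/G.$$
\end{lem}

\begin{proof}
The function $\Theta=\phi_{n+2G}+\phi_{n-2G}-2\phi_n$ is a sum of $r$ nonnegative terms, and the $i$th term differs from $(2G-|\lambda_i-n|)_+$ by at most $2$. Let $\sigma$ be the first time that some $\lambda_i$ is within $G$ of $n$. On $\Gamma$ we have $\Theta_0\le2r$, while $\Theta_\sigma\ge G-2$ if $\sigma\le\tau$. By (\ref{maximal}),
$$\Pb(\Gamma,\ \sigma\le\tau)\le(2r+4\Delta)/(G-2).$$
Before time $\sigma$ we have $p_n^2\le4e^{-G}(p_{n+G}^2+p_{n-G}^2)$. So (\ref{udot}) bounds $|\dot u_n|^2$ and $|\ddot u_n|$ by $8e^{-G}(\ddot\phi_{n+G}+\ddot\phi_{n-G})$. By It\^o's formula, the increment of $u_n$ up to time $\sigma\wedge\tau$ has $L^1$ norm $O(e^{-G/2})$. As $u_n$ is bounded, the lemma follows.
\end{proof}

We will also change the base point. If $\det Z=1$ and $u=u_n(I,Y)$, then
\begin{equation}\label{change}
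\begin{aligned}
u_n(Z,Y)&=((I-u)Z+u)^{-1}u,\\
\phi_n(Z,Y)-\phi_n(I,Y)&=\log\det((I-u)Z+u).
\end{aligned}
\end{equation}
The second expression is at most $c\,d(I,Z)$ in absolute value. So both right-hand sides extend continuously to the compact set $\mathcal U=\{0\le u\le I\}$. The first has the same kernel as $u$. If $u$ is a projection with kernel $F$, the second equals $\log\det Z|_F$.

\section{Flat vector bundles}\label{flat}

We need a setting that is closed under passing to measurable subbundles and covers. A \emph{base} is a stationary process $X$ on a standard probability space $(B,m)$, with shifts $\theta_t$ and semigroup $P_t$, which is Markov for a filtration with $\Ff_0=\sigma(X_0)$ whose martingales are all continuous. An $L$-diffusion started from a Gauduchon measure is an ergodic base. Indeed, by the Feller property the martingales with terminal values $\prod\varphi_i(X_{t_i})$, for continuous $\varphi_i$, are continuous, and these span a dense subspace.

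A \emph{flat bundle} over a base is a measurable vector bundle with adapted isomorphisms $A_t\colon E_{X_0}\to E_{X_t}$ satisfying $A_{t+s}=(A_s\circ\theta_t)A_t$. We only let $A_t$ act on metrics, subspaces and endomorphisms, so it need only be defined up to a scalar of modulus one. Identities hold almost surely for each $t$, and processes are replaced by continuous versions.

A \emph{reference metric} is a metric $h_0$ for which
$$Z_t=A_t^*h_0(X_t)$$
is a semimartingale whose Riemannian quadratic variation is integrable, and whose drift has integrable total variation $J_t$. Smooth metrics over $M$ qualify, since for them both quantities grow at a bounded rate. We use an $h_0$-unitary frame at $X_0$, so that $Z_0=I$.

By It\^o's formula, this class of semimartingales is preserved by maps with bounded first and second covariant derivatives. These include $\log\det$, direct sums and tensor products. They also include every linear map that takes positive definite forms to positive definite forms, because such a map preserves the inequalities $-Y\le\dot Y\le Y$ and $0\le\ddot Y\le Y$ satisfied by unit speed geodesics. Examples are the sum of two forms, restriction to a subspace, and partial trace. So all these operations take reference metrics to reference metrics, and $\phi$ has bounded first and second derivatives. Applying this to $\phi(I,Z_s)$ gives
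\begin{equation}\label{moment}
\Ex\sup_{s\le t}d(I,Z_s)<\infty.
\end{equation}

Call a family $\eta$ of probability measures on $\Gr_j(E_x)$ \emph{stationary} if $\int\eta_x\,dm$ is invariant for the process $(X_t,A_tF)$. Flat families are stationary. Choose $F$ with law $\eta_{X_0}$, independently of the path given $X_0$, and adjoin it to $\Ff_0$. This gives a new base, possibly not ergodic, with a tautological flat bundle. The old martingales remain martingales. Put
$$b_F(Y)=\log\frac{\det Y|_F}{\det Z_0|_F},\qquad\mu(\eta)=-\frac1j\,\Ex\,b_F(Z_1).$$
By It\^o's formula this agrees with the slope in the introduction.

We \emph{normalize} $E$ by multiplying $A_t$ by the positive scalar that makes $\det Z_t=1$. This subtracts $\mu(E)$ from all slopes. After normalization,
\begin{equation}\label{defect}
\delta(\eta):=j\,(\mu(E)-\mu(\eta))=\Ex\,b_F(Z_1),
\end{equation}
and a metric with $\det h=\det h_0$ is weakly Hermitian-Einstein exactly when $A_t^*h(X_t)$ is a martingale. By the product structure of $\Hh$, a metric $h$ is affine Hermitian-Einstein if and only if it is weakly so and $\det h$ is affine Hermitian-Einstein.

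We sometimes allow flat families of mixed rank. Over an ergodic base the mass of each rank is constant, so these are convex combinations of flat families of pure rank. Total stability then says that $\delta(\eta)>0$ unless $\eta$ is carried by $\{0,E\}$.

\section{Integration by parts}\label{parts}

Truncation and dominated convergence prove the following fact.

\begin{lem}\label{cob}
If two real random variables have the same law and their difference is integrable, then the difference has mean zero.
\end{lem}

In particular, slopes do not depend on the reference metric.

For a function $v$ such that $v(X_t)$ is a semimartingale, write $\FV^+(v)$ and $\FV^-(v)$ for the positive and negative variations of $\FV(v(X))$ on $[0,1]$. A \emph{barrier} is such a function $w\ge0$ with
$$\Ex\,\FV^+(w)=\Ex\,\FV^-(w)<\infty.$$
This is the meaning of $\int Lw\,dm=0$. Nonnegative constants and sums of barriers are barriers. A metric $h$ is \emph{admissible} if $d(h_0,h)$ is bounded by a barrier. If $h_0'$ is another reference metric, then $\phi(h_0,h_0')$ is a barrier by Section \ref{flat} and Lemma \ref{cob}. So admissibility does not depend on the reference metric either.

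\begin{prop}\label{stokes}
Let $v(X_t)$ be a semimartingale.
\begin{enumerate}
\item If $v\ge0$, then $\Ex\,\FV^-(v)\le\Ex\,\FV^+(v)$.
\item If $|v|$ is bounded by a barrier and $\Ex\,\FV^-(v)<\infty$, then $\Ex\,\FV^+(v)=\Ex\,\FV^-(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may assume $\Ex\,\FV^+(v)<\infty$. The function $\psi_k(v)=k(1-e^{-v/k})$ is bounded and concave, and it has the same mean at times $0$ and $1$. So It\^o's formula gives
$$\Ex\int_0^1\psi_k'\,d\FV^-\le\Ex\int_0^1\psi_k'\,d\FV^+.$$
Now $\psi_k'$ increases to $1$ as $k\to\infty$. For (2), let $w$ be the barrier, and apply (1) first to $w-v$ and then to $w+v$.
\end{proof}

\section{Affine Hermitian-Einstein metrics}\label{easy}

From now on $E$ is a flat bundle with a reference metric over an ergodic base. If $h$ is an admissible affine Hermitian-Einstein metric, then Proposition \ref{stokes} applied to $\log(\det h/\det h_0)$ gives $\gamma=\mu(E)$. The next result replaces the Chern-Weil formula.

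\begin{prop}\label{CW}
Let $h$ be admissible and weakly Hermitian-Einstein, and let $\eta$ be a stationary family. Then $\delta(\eta)\ge0$. If $\delta(\eta)=0$, the $Y_t$-orthogonal projection $\pi_t$ onto $F$ is almost surely constant in $t$.
\end{prop}

\begin{proof}
Normalize $E$, and rescale $h$ so that $\det h=\det h_0$. Along a geodesic $Ye^{s\beta}$, the orthogonal projection onto a fixed $F$ satisfies
$$\dot\pi=\pi\beta(I-\pi),\qquad\ddot\pi=\dot\pi\beta(I-\pi)-\pi\beta\dot\pi.$$
Also $\dot b_F=\tr\pi\beta$, so $\ddot b_F=|\dot\pi|_Y^2$. On the base defined by $\eta$, the function $v=\log(\det h|_F/\det h_0|_F)$ is bounded by a barrier, and along paths it equals $b_F(Y_t)-b_F(Z_t)$. Proposition \ref{stokes} gives
$$\delta(\eta)=\frac12\,\Ex\int_0^1|d\pi|_Y^2.$$
If this vanishes, $\pi$ has no quadratic variation. Since $|\ddot\pi|\le2|\dot\pi||\beta|$, it has no finite variation part either.
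\end{proof}

\begin{cor}\label{necessary}
Conditions (a) and (b) of Theorem \ref{main} are necessary.
\end{cor}

\begin{proof}
Let $h$ be admissible and affine Hermitian-Einstein, and let $F$ be a virtual flat subbundle. Then $\mu(F)\le\mu(E)$. In case of equality $F^\perp$ is flat, and $Y_t$ stays in the totally geodesic submanifold of metrics for which $F\perp F^\perp$. So $h$ restricts to admissible affine Hermitian-Einstein metrics on $F$ and $F^\perp$. Taking determinants gives (b). Applying this to flat subbundles, and using induction on the rank, gives (a).
\end{proof}

\begin{prop}\label{unique}
If $h,h'$ are admissible affine Hermitian-Einstein metrics, then $f=h^{-1}h'$ is flat. Thus $h'$ is the pullback of $h$ by the flat automorphism $f^{1/2}$.
\end{prop}

\begin{proof}
The function $\phi(h,h')$ is bounded by a barrier, and its finite variation part is increasing. By Proposition \ref{stokes} that part is zero. Apply Lemma \ref{parallel} with $\Delta=0$.
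\end{proof}

\section{The heat flow}\label{flow}

In this section and the next two, $E$ is normalized. Let $Y^t$ be the martingale on $[0,t]$ with terminal value $Z_t$, and define a metric $h_t$ by $h_t(X_0)=Y_0^t$. Then $\det h_t=\det h_0$. The Markov property and the uniqueness in Proposition \ref{terminal} give
\begin{equation}\label{markov}
Y_s^t=A_s^*h_{t-s}(X_s).
\end{equation}
This is the probabilistic form of Donaldson's flow $h^{-1}\partial_th=-K+\frac1r(\tr K)I$. We will prove

\begin{thm}\label{total}
If $E$ is totally stable, there is an admissible weakly Hermitian-Einstein metric $h$ such that
$$\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_B\min(1,d(h_t,h))\,dm\,dt=0.$$
\end{thm}

Put $\rho_t=d(h_0,h_t)$. Convexity of $d$ gives
\begin{equation}\label{contract}
d(h_{t+s},h_{t'+s})\le P_s\,d(h_t,h_{t'}),\qquad\rho_t(X_0)\le\Ex[d(I,Z_t)\mid\Ff_0].
\end{equation}
Hence $\|d(h_t,h_{t+s})\|_1\le\|\rho_s\|_1$. So $h_t$ is continuous in $L^1$, and we take it jointly measurable. Also $\|\rho_t\|_1$ is subadditive. By (\ref{moment}) and stationarity, the functions $\rho_t/t$ for $t\ge1$ are uniformly integrable.

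Put $\Phi_n(t)=\int\phi_n(h_0,h_t)\,dm$. For $t\ge\tau$ and all $n$, (\ref{markov}) gives
\begin{equation}\label{budget}
\begin{aligned}
\Ex\,\FV_\tau\phi_n(I,Y^t)&=\Ex\,\phi_n(I,Y_\tau^t)-\Phi_n(t)\\
&\le c\,\Ex\,d(I,Z_\tau)+\Phi_n(t-\tau)-\Phi_n(t)\le2c\,\Ex\,d(I,Z_\tau).
\end{aligned}
\end{equation}
So Lemma \ref{gap} applies to all the $Y^t$ with the same $\Delta$.

We take limits by means of Young measures. Give $[0,T_k]$ its uniform probability measure, where $T_k\to\infty$, and let $\xi_k$ be a tight sequence of maps from $B\times[0,T_k]$ to a Polish space. After passing to a subsequence, there are probability measures $\eta_x$ such that the mean of $\psi(x,\xi_k(x,t))$ tends to $\iint\psi(x,\cdot)\,d\eta_x\,dm$. This holds for every $\psi$ that is measurable in $x$, continuous in the second variable, and dominated by an integrable function of $x$. Conditioning on $X_s$ shows that, over path space, $\xi_k(X_s,t)$ has Young measure $\eta_{X_s}$. A Young measure is unchanged by a fixed shift of $t$, or by an error that tends to zero in probability.

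\section{Construction of a destabilizing family}\label{destab}

\begin{prop}\label{tight}
If $E$ is totally stable, then
$$\lim_{R\to\infty}\ \limsup_{T\to\infty}\frac1T\int_0^Tm(\rho_t>R)\,dt=0.$$
\end{prop}

\begin{proof}
Suppose not, and write $\lambda_i=\lambda_i(h_0,h_t)$. Since $\sum\lambda_i=0$, there are $\epsilon>0$ and $T_k,R_k\to\infty$ such that $\lambda_1>3R_k$ with probability at least $\epsilon$ on $B\times[0,T_k]$. Put $G_k=\sqrt{R_k}$. By averaging, there is $n_k\in[R_k,2R_k]$ such that the probability that some $\lambda_i$ is within $2G_k$ of $n_k$ is at most $4r/\sqrt{R_k}$.

Let $\eta$ be a Young measure of $u_t^k=u_{n_k}(h_0,h_t)\in\mathcal U$. It is carried by projections, which we identify with their kernels $F$. Since $\lambda_r\le0$, almost surely $F\ne0$. With probability at least $\epsilon$, we have $F\ne E$.

We claim that $\eta$ is flat. Fix $\tau$. The variables $u_t^k(X_0)=u_{n_k}(I,Y_0^t)$ have Young measure $\eta_{X_0}$. By (\ref{budget}) and Lemma \ref{gap}, so do the variables $u_{n_k}(I,Y_\tau^t)$. On the other hand,
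$$u_{n_k}(Z_\tau,Y_\tau^t)=A_\tau^{-1}u_{t-\tau}^k(X_\tau)A_\tau.$$
By (\ref{change}), the left side is obtained from $u_{n_k}(I,Y_\tau^t)$ by a continuous map that depends only on $Z_\tau$ and preserves kernels. Taking Young measures, and then kernels, gives $\eta_{X_0}=(A_\tau^{-1})_*\eta_{X_\tau}$, as claimed.

It remains to compute the slope. Write $\Phi=\Phi_{n_k}$. As $\phi_{n_k}(I,Y^t)$ is a submartingale,
$$\Ex\big[\phi_{n_k}(Z_1,Y_1^t)-\phi_{n_k}(I,Y_1^t)\big]\le\Phi(t-1)-\Phi(t).$$
Average over $t\in[1,T_k+1]$. By (\ref{change}) and (\ref{defect}), the left side tends to $\Ex\,b_F(Z_1)=\delta(\eta)$. The right side becomes
$$\frac1{T_k}\int_0^1[\Phi(t)-\Phi(T_k+t)]\,dt.$$
Here $\Phi(t)\le\Phi(0)+c\|\rho_t\|_1$. Also $\Phi(T_k+t)\ge\Phi(0)$, by Jensen's inequality and $\sum\lambda_i=0$. So the average is at most $C/T_k$, and $\delta(\eta)\le0$. This contradicts total stability.
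\end{proof}

\begin{cor}\label{sublinear}
If $E$ is totally stable, then $\|\rho_t\|_1=o(t)$.
\end{cor}

\begin{proof}
By subadditivity, $\|\rho_t\|_1/t$ has a limit. By Proposition \ref{tight}, $\rho_t/t\to0$ in measure along a sequence. Uniform integrability shows that the limit is zero.
\end{proof}

\section{Convergence}\label{conv}

Assume that $E$ is totally stable. For complementary subspaces $F,F'$, put
$$\chi(Y)=\log\frac{\det Y|_F\,\det Y|_{F'}}{\det Y},$$
computed in a basis adapted to $F\oplus F'$. This function is Lipschitz and nonnegative, and it vanishes when $F\perp F'$. We have
\begin{equation}\label{angle}
b_F(Z_t)+b_{F'}(Z_t)=\chi(Z_t)-\chi(Z_0).
\end{equation}

\begin{prop}\label{cauchy}
Fix $\tau$, and choose $t\in[\tau,T+\tau]$ and $t'\in[\tau,T'+\tau]$ uniformly and independently. Then $\sup_{s\le\tau}d(Y_s^t,Y_s^{t'})\to0$ in probability as $T,T'\to\infty$.
\end{prop}

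\begin{proof}
Put $\Psi(t,t')=\int\phi(h_t,h_{t'})\,dm$. Then
$$\Delta(t,t'):=\Ex\,\FV_\tau\phi(Y^t,Y^{t'})=\Psi(t-\tau,t'-\tau)-\Psi(t,t').$$
Shift one variable at a time, telescope, and use (\ref{contract}). This shows that the average of $\Delta$ is at most
$$c\tau\big(\|\rho_T\|_1/T+\|\rho_{T'}\|_1/T'\big),$$
which tends to zero. By Proposition \ref{tight}, (\ref{budget}) and (\ref{maximal}), the paths of $Y^t$ and $Y^{t'}$ on $[0,\tau]$ stay in a fixed compact set with probability as close to $1$ as we like. Writing $f_{t,t'}=h_t^{-1}h_{t'}$, Lemma \ref{parallel} now gives
$$A_\tau^{-1}f_{t-\tau,t'-\tau}(X_\tau)A_\tau-f_{t,t'}(X_0)\to0\quad\text{in probability}.$$

This holds for every $\tau$. So, along any sequences $T_k,T_k'\to\infty$, a Young measure of $f_{t,t'}$ is preserved by parallel transport. By tightness it is carried by diagonalizable endomorphisms $f$ with positive eigenvalues and determinant one. Let $F$ be the top eigenspace of $f$, and $F'$ the sum of the other eigenspaces. Their laws are flat families $\eta$ and $\eta'$. The two terms on the right of (\ref{angle}) have the same law, so $\delta(\eta)+\delta(\eta')=0$ by Lemma \ref{cob}. Total stability forces $F=E$, that is, $f=I$.

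Thus $\phi(Y_0^t,Y_0^{t'})\to0$ in probability. Since the average of $\Delta$ tends to zero, (\ref{maximal}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Convergence in measure and uniform convergence in probability are given by complete bounded metrics. By Proposition \ref{cauchy}, $h_t$ and $Y^t|_{[0,\tau]}$ have limits $h$ and $Y$, in the sense that the Ces\`aro means of the distances tend to zero. The process $Y$ is a martingale, and $Y_s=A_s^*h(X_s)$ by (\ref{markov}). So $h$ is weakly Hermitian-Einstein.

We show that $w=\phi(h_0,h)$ is a barrier. The function $\Phi_0(t-1)-\Phi_0(t)$ is bounded, and its Ces\`aro means tend to zero by Corollary \ref{sublinear}. So for each $\epsilon>0$ it is at most $\epsilon$ on a set of positive lower density. Hence we can choose $t_k\to\infty$ with $Y^{t_k}\to Y$ on $[0,1]$ and $\limsup[\Phi_0(t_k-1)-\Phi_0(t_k)]\le0$.

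The processes $W^k=\phi(Z,Y^{t_k})+cJ$ are nonnegative submartingales of class (D), and
$$\limsup\Ex\,\FV_1(W^k)\le c\,\Ex J_1.$$
They converge uniformly in probability to the local submartingale $W=\phi(Z,Y)+cJ$. Let $\sigma\le1$ be the first time that $W\ge b$, and let $\sigma_k$ be the minimum of $\sigma$ and the first time that $W^k\ge b+1$. By bounded convergence,
$$\Ex\,\FV_\sigma(W)=\Ex[W_\sigma-W_0]=\lim\Ex[W_{\sigma_k}^k-W_0^k]\le c\,\Ex J_1.$$
Letting $b\to\infty$ gives $\Ex\,\FV^+(w)\le\Ex\,\FV^-(w)<\infty$. Proposition \ref{stokes}(1) gives the opposite inequality. Since $d(h_0,h)\le2w+c$, the metric $h$ is admissible.
\end{proof}

\section{Stable bundles}\label{stable}

A stable bundle need not be totally stable, as an irreducible unitary bundle of rank at least two shows. We now prove that finite covers and unitary tensor factors are the only causes of this.

Normalize $E$. Choose a measurable frame $E_x\cong V=\co^r$ and a real algebraic group $H\subset GL(V)$ such that $A_t\in H$ almost surely for each $t$. By the descending chain condition we may take $H$ minimal among all such choices. This is the algebraic hull of \cite{Zim}. The same condition gives a smallest normal real algebraic subgroup $N$ with $H/N$ compact; compare \cite{Sha}.

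We use two facts from \cite[\S3.2]{Zim}; see also \cite{BDL}. The orbits of $H$ on the probability measures on a Grassmannian of $V$ are locally closed. The stabilizer of such a measure is real algebraic, and it is a compact extension of the subgroup that fixes the support pointwise.

\begin{lem}\label{hull}
In this frame every flat family is constant, $H$-invariant, and carried by $N$-invariant subspaces.
\end{lem}

\begin{proof}
The orbit $H\eta_x$ is invariant along the process, and the orbit space is countably separated. So the orbit is almost everywhere constant. After an $H$-valued change of frame, $\eta$ is constant and $A_t$ lies in its stabilizer. By minimality the stabilizer is $H$, so $\eta$ was constant to begin with. The subgroup fixing its support is normal, algebraic and cocompact, so it contains $N$.
\end{proof}

For an $N$-invariant subspace $S$, let $\eta_S$ be the law of $gS$, where $g$ is Haar distributed in $H/N$. This is a flat family, and we put $\delta(S)=\delta(\eta_S)$. Then $\delta(gS)=\delta(S)$ for $g\in H$. By Lemma \ref{hull}, every flat family satisfies
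\begin{equation}\label{average}
\delta(\eta)=\int\delta(S)\,d\eta(S).
\end{equation}

\begin{lem}\label{additive}
If $S_i$ are $N$-invariant subspaces and $e_i$ are integers with $\prod(\det|_{S_i})^{e_i}=1$ on $N$, then $\sum e_i\,\delta(S_i)=0$.
\end{lem}

\begin{proof}
Choose generators $\omega_i$ of $\det S_i$. The function
$$v(x,g)=\sum e_i\log|g\omega_i|^2_{h_0(x)}$$
is well defined on $B\times H/N$. Take $g$ Haar distributed and independent of the path. Then $(X_1,A_1g)$ and $(X_0,g)$ have the same law, and
$$v(X_1,A_1g)-v(X_0,g)=\sum e_i\,b_{gS_i}(Z_1).$$
Apply Lemma \ref{cob}.
\end{proof}

It follows that $\delta(S+S')+\delta(S\cap S')=\delta(S)+\delta(S')$. Likewise, for an $N$-map $S\to V$, the values of $\delta$ on the kernel and on the image add up to $\delta(S)$. By the Jordan-H\"older theorem, $\delta(S)$ takes only finitely many values.

\begin{prop}\label{structure}
Let $E$ be stable. Then there is a virtual flat subbundle $F\to\Sigma$ with $\mu(F)=\mu(E)$ and $E_x=\bigoplus_{S\in\Sigma_x}S$, such that $F$ has an admissible weakly Hermitian-Einstein metric.
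\end{prop}

\begin{proof}
A sum of minimizers of $\delta$ is a minimizer. So the largest minimizer is $H$-invariant and defines a flat subbundle. By stability the minimum is $0$. Call an $N$-invariant subspace \emph{null} if $\delta$ vanishes on it. Sums and intersections of null subspaces are null, and so are kernels and images of $N$-maps between them.

Let $U$ be a minimal nonzero null subspace. The sum of the $gU$, for $g\in H$, is null and $H$-invariant, so it is $V$ by stability. Hence $V$ is a direct sum of minimal null subspaces. An $N$-map between two minimal null subspaces is zero or an isomorphism. Group them by isomorphism type:
$$V=V_1\oplus\dots\oplus V_l,\qquad V_1=U\otimes W,\qquad\End_N(V_1)=I\otimes\End W,$$
where $N$ acts trivially on $W$. The group $H$ permutes the $V_i$ transitively. So, by Lemma \ref{hull}, $\Sigma=B\times\{V_1,\dots,V_l\}$ defines a virtual flat subbundle $F$. It has slope $\mu(E)$ because $V_1$ is null.

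Identify each $V_i$ with $V_1$ by a fixed element of $H$. Parallel transport in $F$ then takes values in the stabilizer $H_1$ of $V_1$. This group normalizes $I\otimes\End W$, and acts on it through the compact group $H_1/N$. So there is a metric $h_W$ on $W$ such that every element of $H_1$ acts as $g_U\otimes g_W$ with $g_W$ unitary. The factor $g_U$ is defined up to a scalar of modulus one, and it defines a flat bundle $\mathbf U$ over $\Sigma$. The partial trace $h_U$ of $h_0|_F$ is a reference metric on $\mathbf U$, and $h_U\otimes h_W$ is a reference metric on $F$.

We claim that $\mathbf U$ is totally stable. These reference metrics show that $\mu(\mathbf U)=\mu(F)$, and that a proper flat family of subspaces $S$ of $\mathbf U$ has the same slope as the family $S\otimes W$ in $F$. Averaging over the fibers of $\Sigma$ turns the latter into a flat family in $E$. By Lemma \ref{hull}, almost every $S$ is $N$-invariant. For such $S$ we have $\delta(S\otimes W)=\dim W\cdot\delta(S)>0$, by the minimality of $U$. The claim follows from (\ref{average}).

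Theorem \ref{total} now gives an admissible weakly Hermitian-Einstein metric on $\mathbf U$. Its tensor product with $h_W$ is the required metric on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity and uniqueness are Corollary \ref{necessary} and Proposition \ref{unique}. For sufficiency we may assume that $E$ is stable, since (b) passes to the stable summands. Take $F$ as in Proposition \ref{structure}, with the original parallel transport. Rescale its metric so that the determinant is the metric provided by (b). The result is admissible and affine Hermitian-Einstein, with constant $\mu(E)$. Its orthogonal direct sum over the fibers of $\Sigma$ is an affine Hermitian-Einstein metric on $E$. This metric is admissible, because the fiberwise sum of a barrier is a barrier.

Under the last hypothesis of the theorem, $E$ is stable and $F=E$, so Proposition \ref{structure} applies directly.
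\end{proof}

\section{Measurable Riemannian metrics}\label{measurable}

Let $a$ be uniformly positive. We use the following estimates of Krylov and Krylov-Safonov \cite{KS,Bas}.
\begin{itemize}
\item On any covering space of $M$, the law of $X_1$ is continuous in total variation as a function of the starting point.
\item The process spends no time in a Lebesgue null set.
\item Let $\Gamma$ fill a fraction $\epsilon$ of a small coordinate ball $B_R$. Started in $B_{R/2}$, the process spends positive time in $\Gamma$ before leaving $B_R$ with probability at least $q(\epsilon)>0$.
\end{itemize}
By Doeblin's theorem, on each connected finite cover there is a unique invariant probability measure, and the transition probabilities converge to it in total variation, uniformly and exponentially fast. It is equivalent to Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{rough}]
A measurable object preserved by parallel transport lifts to a function $\zeta$ on the universal cover with $\zeta(X_1)=\zeta(x)$ almost surely, for almost every starting point $x$. The laws of $X_1$ from nearby points are not mutually singular, so $\zeta$ is almost everywhere constant. Thus flat subbundles are the ordinary ones, and virtual flat subbundles are ordinary flat subbundles over connected finite covers. Necessity now follows from Theorem \ref{main}.

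Condition (b) always holds. Let $\bar\kappa$ be the mean of $\kappa$ on the cover. Then $v=\int_0^\infty P_t(\kappa-\bar\kappa)\,dt$ is bounded, and $e^{-v}\det h_0|_F$ is affine Hermitian-Einstein. So a polystable $E$ has a solution $h$, constructed as in Section \ref{stable}.

Next we show that $h$ is at bounded distance from $h_0$. In Proposition \ref{structure}, the unitary groups of $h_W$ form a flat, hence locally constant, family of subgroups of $GL(F)$. Up to a constant factor, $h_U\otimes h_W$ is the average of $h_0|_F$ over these groups, so it is smooth. It therefore suffices to bound the limit of the heat flow on $\mathbf U$. For this flow, (\ref{contract}) gives $\rho_t\le C_t$ for some constants $C_t$, and
$$\rho_t\le d(h_t,h_{t+\tau})+d(h_{t+\tau},h_\tau)+\rho_\tau\le P_\tau\rho_t+2C_\tau.$$
Choose $\tau$ so that $P_\tau1_\Gamma\ge\frac14$ whenever $m(\Gamma)\ge\frac12$. Along a sequence of times for which the flow converges in measure, $m(\rho_t\le R)\ge\frac12$ for a fixed $R$. Taking essential suprema gives $\rho_t\le R+8C_\tau$ at these times, and the bound passes to the limit.

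For H\"older continuity, work in a locally constant frame over $B_R$, and let $D(R)$ be the diameter of the essential range of $h$ there. This range lies in a fixed compact subset of $\Hh$, so it is covered by a bounded number of closed balls of diameter $D(R)/2$. The preimage of one of them, say $Q$, fills a definite fraction of $B_R$. Run independent diffusions from $x,y\in B_{R/2}$, and stop each when its process $Y$ enters $Q$ or the path leaves $B_R$. The stopping times have mean $O(R^2)$, and with probability at least $q^2$ both processes stop in $Q$. Convexity of $d$ in each variable gives, for almost all $x$ and $y$,
$$d(h(x),h(y))\le(1-q^2/2)\,D(R)+CR^2.$$
The last term accounts for the factor $e^{\gamma t}$. This bounds $D(R/2)$, and iteration shows that $h$ has a H\"older continuous version.

Finally let $g$ be smooth. On a small ball, a smooth conformal change makes $\gamma=0$. Then (\ref{HE}) is the harmonic map equation with a smooth drift. Its Dirichlet problem, with continuous boundary values in a ball of $\Hh$, has a solution $h'$ that is smooth inside and continuous up to the boundary \cite{CJW}. Take the boundary values of $h$. Then $d(h,h')(X_t)$ is a bounded submartingale that vanishes at the exit time, so $h=h'$.
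\end{proof}

\section{Smooth cometrics}

Assume the hypotheses of Theorem \ref{holder}, with $r\ge2$, and normalize $E$. We define $h_t(x)$ for every $x$, using the diffusion started at $x$. These diffusions can be realized together by one stochastic differential equation with Lipschitz coefficients \cite[Ch.~5]{SV}. On the universal cover $h_0$ is a Lipschitz map to $\Hh$, so Proposition \ref{terminal} and Gronwall's inequality give
\begin{equation}\label{lip}
d(h_t(x),h_t(y))\le Ce^{Ct}\,\mathrm{dist}(x,y).
\end{equation}
Formula (\ref{markov}) holds from every starting point. For fixed $\tau$, the variable $\Xi=\sup_{s\le\tau}d(I,Z_s)$ is bounded in $L^2$, uniformly in the starting point.

Let $e(t)$ be the minimum of $\Ex_x\,b_F(Z_t)$ over all $x$ and all proper nonzero $F\subset E_x$. The next lemma is a form of the invariance principle of Furstenberg and Ledrappier \cite{Led}. Here it follows from Theorem \ref{total}.

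\begin{lem}\label{expand}
$\sup_te(t)=\infty$.
\end{lem}

\begin{proof}
The function $e$ is superadditive, so it suffices to rule out $e\le0$. In that case, time averages of the laws of $(X_s,A_sF)$ from minimizing initial points accumulate at an invariant measure with $\delta\le0$. Passing to an ergodic component gives a stationary family $\eta$ of proper rank, over some Gauduchon measure, with $\delta(\eta)\le0$.

Let $h$ be the metric of Theorem \ref{total} for this measure. By Proposition \ref{CW}, the projection onto $F$ is self-adjoint for both $Y_0$ and $Y_t$. So $(Y_0^{-1}Y_t)^{1/2}$ preserves $F$. Hence $A_t$ acts on $\eta_{X_0}$ as does the $h$-isometry $A_t(Y_0^{-1}Y_t)^{-1/2}$. Embed measures on the Grassmannian in a negative Sobolev space defined by $h$. Then $(A_t)_*\eta_{X_0}$ and $\eta_{X_t}$ have the same mean square norm. By stationarity, the second is the conditional expectation of the first given $X_t$. So they are equal. Thus $\eta$ is flat, contradicting total stability.
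\end{proof}

\begin{prop}\label{C0}
$\sup_{x,t}\rho_t(x)<\infty$.
\end{prop}

\begin{proof}
Fix $\tau$ with $e(\tau)\ge1$. The functions $\Lambda_i=\lambda_1+\dots+\lambda_i$ are convex and Lipschitz on $\Hh\times\Hh$. Let $R$ be the maximum of $\Lambda_i(h_0,h_t)(x)/(i(r-i))$ over $x\in M$, $t\le T$ and $0<i<r$, attained at $(x,t,j)$. Suppose that $R\to\infty$ as $T\to\infty$. Then eventually $t\ge\tau$. Start the diffusion at $x$, and write $Y=Y^t$.

For all $i$ and all $s\le\tau$ we have $\Lambda_i(I,Y_s)\le i(r-i)R+c\,\Xi$. The submartingale $\Lambda_j(I,Y_s)$ starts at $j(r-j)R$. By optional stopping, the probability that it falls by $R/4$ is $O(1/R)$. Put $n=(r-2j)R$. Taking differences of consecutive $\Lambda_i$, we find that with probability tending to $1$,
$$\lambda_j(I,Y_s)\ge n+R/2,\qquad\lambda_{j+1}(I,Y_s)\le n-R/2\qquad\text{for all }s\le\tau.$$
While this holds, $p_n^2\le e^{-R/2}$. The quadratic variation of $Y$ has mean at most $\Ex\,d(I,Y_\tau)^2=O(R^2)$. So (\ref{udot}) shows that $u_n(I,Y_\tau)-u_n(I,Y_0)\to0$ in probability.

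Let $F$ be the span of the last $r-j$ eigenvectors of $Y_0$. In the presence of this gap, $\phi_n$ and $\Lambda_j$ differ by a constant depending only on $n,j,r$, up to an error $o(1)$. Hence (\ref{change}) gives
$$\Lambda_j(Z_\tau,Y_\tau)-\Lambda_j(I,Y_\tau)-b_F(Z_\tau)\to0$$
in probability. The expression is bounded by $c\,\Xi$, so it also tends to zero in $L^1$. Therefore
$$j(r-j)R\ge\Ex\,\Lambda_j(Z_\tau,Y_\tau)\ge j(r-j)R+e(\tau)-o(1),$$
a contradiction.
\end{proof}

\begin{lem}\label{strict}
For each $R$ there are $\tau,\epsilon>0$ with the following property. If the diffusion starts at any point, and $Y,Y'$ are martingales of determinant one that stay within $R$ of $Z$, then
$$\Ex\,\phi(Y_\tau,Y_\tau')\ge(1+\epsilon)\,\phi(Y_0,Y_0').$$
\end{lem}

\begin{proof}
Suppose that no $\epsilon$ works for a given $\tau$. Then there is a sequence of examples with $b^2=\phi(Y_0,Y_0')>0$ and $\Delta/b^2\to0$, in the notation of Lemma \ref{parallel}. That lemma gives $(f_\tau-f_0)/b\to0$ in probability.

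The eigenvalues of $f_0$ are within $C_Rb$ of $1$. Since $\det f_0=1$, two consecutive ones differ by at least $b/C_R$. Let $F\oplus F'$ be the spectral decomposition of $f_0$ at this gap. By the resolvent formula, the corresponding spectral projections of $f_\tau$ and $f_0$ differ by $o(1)$ in probability. Those of $f_\tau$ are $Y_\tau$-orthogonal, so $\chi(Y_\tau)\to0$ in probability. By (\ref{angle}),
$$b_F(Z_\tau)+b_{F'}(Z_\tau)\le\chi(Y_\tau)+cR.$$
The left side is bounded by $c\,\Xi$, so taking means gives $2e(\tau)\le cR$. By Lemma \ref{expand} this fails for some $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Proposition \ref{C0} and Lemma \ref{strict} give
$$\max_M\phi(h_{t+\tau},h_{t'+\tau})\le(1+\epsilon)^{-1}\max_M\phi(h_t,h_{t'}).$$
So $h_t$ converges to a continuous metric $h$, with $d(h_t,h)\le Ce^{-t/C}$. By (\ref{markov}), $A_s^*h(X_s)$ is a martingale from every starting point. Lemma \ref{strict} also gives uniqueness. Combining the rate of convergence with (\ref{lip}), for $t$ a small multiple of $|\log\mathrm{dist}(x,y)|$, shows that $h$ is H\"older continuous.
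\end{proof}

\begin{rem}
Let $M=M_1\times M_2$ and $a=a_1(x_1,x_2)+a_2(x_2)$, where $a_1$ is smooth and positive definite along $M_1$, and $a_2$ is an arbitrary smooth cometric on $M_2$. Let $E$ be pulled back from $M_1$, with holonomy that preserves no probability measure on a proper Grassmannian. Given the path in $M_2$, the process has a positive density on the universal cover of $M_1$. So any flat family is invariant under the holonomy, and there is no proper one. Thus Theorem \ref{holder} applies, however degenerate $a_2$ is.
\end{rem}

\section{An example}

We prove Theorem \ref{example}, using small divisors in the manner of Furstenberg \cite{Fur}. Put
$$\omega=\Big(\sum_{i\ge1}3^{-i!},\,1\Big),\qquad k_j=\Big(3^{j!},\,-\sum_{i\le j}3^{j!-i!}\Big),$$
so that $k_j\cdot\omega\sim3^{-j\cdot j!}$. On $\re^2/\mathbb Z^2$ define
$$\psi(z)=\epsilon\sum_{j\ge1}j!\,(k_j\cdot\omega)\cos(2\pi k_j\cdot z).$$
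This function is smooth, it changes sign under $z\mapsto z+(\frac12,0)$, and $|\psi|<1$ for small $\epsilon>0$. For $t_j=1/(2k_j\cdot\omega)$, termwise integration gives
\begin{equation}\label{birkhoff}
\int_0^{t_j}\psi(z+s\omega)\,ds=-\frac{\epsilon\,j!}\pi\big(\sin(2\pi k_j\cdot z)+o(1)\big).
\end{equation}
So the laws of these integrals are not tight.

Let $(x_+,x_-,y_0,y_1,y_2)$ be affine coordinates on $\re^5$, and put
$$v=y_0+\tfrac14(x_+^2-x_-^2),\qquad z=(y_1,y_2)+\tfrac14(x_+^2+x_-^2)\,\omega.$$
Translations in the coordinates $(x_+,x_-,v,z)$ are unipotent affine maps. So the quotient by the integer translations is a special affine torus $\mathbb T$. In these coordinates let $a$ be diagonal, with entries $(1+\psi(z),1-\psi(z),1,0,0)$. Since $L$ annihilates affine functions,
$$L=(1+\psi)\partial_+^2+(1-\psi)\partial_-^2+\partial_v^2+\psi\,\partial_v+\omega\cdot\partial_z.$$
The coordinate $z$ follows an irrational linear flow. Given $X_0$, the other three coordinates are independent Gaussians whose variances tend to infinity. So the volume is invariant and ergodic.

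The involution
$$\iota(x_+,x_-,v,z)=\big(x_-,x_+,-v,z+(\tfrac12,0)\big)$$
is free and affine, and it preserves $a$ and the volume form. Let $M=\mathbb T/\iota$. Let $\ell\to\mathbb T$ be the flat line bundle with positive holonomy for which $e^v$ defines a metric in a constant frame over $\re^5$. Then $\iota^*\ell\cong\ell^{-1}$, and $\mu(\ell)=-\int\psi=0$. Let $E$ be the direct image of $\ell$ on $M$. Its pullback to $\mathbb T$ is $\ell\oplus\ell^{-1}$, so $\det E$ has finite holonomy.

Suppose $E$ has a flat line subbundle. Its pullback is $\iota$-invariant, so by ergodicity it is almost everywhere transverse to both summands. It is then the graph of a measurable flat isomorphism $\ell\to\ell^{-1}$. Taking the logarithm of the norm of this isomorphism shows that the increments $v_t-v_0$ along lifted paths are tight. But given $X_0$ they are Gaussian with variance $2t$. So $E$ has no proper flat subbundle.

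Now suppose $E$ has an admissible weakly Hermitian-Einstein metric. Rescaling it to have flat determinant makes it affine Hermitian-Einstein. By Theorem \ref{main}(b), $\ell$ has an admissible affine Hermitian-Einstein metric $e^{v+\varphi}$, with $\varphi$ measurable on $\mathbb T$. Translating $\varphi$ in $(x_+,x_-,v)$ gives another such metric. By Proposition \ref{unique} the translate differs from $\varphi$ by a constant, and by Lemma \ref{cob} this constant is zero. So $\varphi$ depends only on $z$. Then
$$\varphi(z_t)+\int_0^t\psi(z_s)\,ds$$
is an $\Ff_0$-measurable local martingale, and hence is constant. This makes the integrals (\ref{birkhoff}) tight, a contradiction. Theorem \ref{example} is proved.

\begin{thebibliography}{99}

\bibitem{Arn} M. Arnaudon. Differentiable and analytic families of continuous martingales in manifolds with connection. \emph{Probab. Theory Related Fields} 108 (1997).

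\bibitem{BDL} U. Bader, B. Duchesne and J. L\'ecureux. Almost algebraic actions of algebraic groups and applications to algebraic representations. \emph{Groups Geom. Dyn.} 11 (2017).

\bibitem{Bas} R. F. Bass. \emph{Diffusions and Elliptic Operators}. Springer, 1998.

\bibitem{BL} I. Biswas and J. Loftin. Hermitian-Einstein connections on principal bundles over flat affine manifolds. arXiv:1109.5808.

\bibitem{BLS} I. Biswas, J. Loftin and M. Stemmler. Affine Yang-Mills-Higgs metrics. arXiv:1208.1578.

\bibitem{CJW} Q. Chen, J. Jost and G. Wang. A maximum principle for generalizations of harmonic maps in Hermitian, affine, Weyl, and Finsler geometry. \emph{J. Geom. Anal.} 25 (2015).

\bibitem{Cor} K. Corlette. Flat $G$-bundles with canonical metrics. \emph{J. Differential Geom.} 28 (1988).

\bibitem{CZ} K. Corlette and R. J. Zimmer. Superrigidity for cocycles and hyperbolic geometry. \emph{Internat. J. Math.} 5 (1994).

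\bibitem{Don} S. K. Donaldson. Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles. \emph{Proc. London Math. Soc.} 50 (1985).

\bibitem{Eme} M. \'Emery. \emph{Stochastic Calculus in Manifolds}. Springer, 1989.

\bibitem{Fur} H. Furstenberg. Strict ergodicity and transformation of the torus. \emph{Amer. J. Math.} 83 (1961).

\bibitem{Gro} M. Gromov. Foliated Plateau problem, II. Harmonic maps of foliations. \emph{Geom. Funct. Anal.} 1 (1991).

\bibitem{JS} J. Jost and F. M. \c{S}im\c{s}ir. Affine harmonic maps. \emph{Analysis} 29 (2009).

\bibitem{Ken} W. S. Kendall. Probability, convexity, and harmonic maps with small image, I. \emph{Proc. London Math. Soc.} 61 (1990).

\bibitem{Kry} N. V. Krylov. On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes. \emph{Math. USSR-Izv.} 7 (1973).

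\bibitem{KS} N. V. Krylov and M. V. Safonov. An estimate of the probability that a diffusion process hits a set of positive measure. \emph{Soviet Math. Dokl.} 20 (1979).

\bibitem{Led} F. Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem{LY} J. Li and S.-T. Yau. Hermitian-Yang-Mills connection on non-K\"ahler manifolds. In \emph{Mathematical Aspects of String Theory}, World Scientific, 1987.

\bibitem{Lof} J. Loftin. Affine Hermitian-Einstein metrics. arXiv:0711.0977.

\bibitem{Nad} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1997).

\bibitem{RS} J. M. Riestenberg and P. Smillie. Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space. arXiv:2511.11469.

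\bibitem{Sha} Y. Shalom. Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T). \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{SZZ} Z. Shen, C. Zhang and X. Zhang. Flat Higgs bundles over non-compact affine Gauduchon manifolds. arXiv:1909.12577.

\bibitem{Sra} S. Sra. Positive definite matrices and the S-divergence. \emph{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau. On the existence of Hermitian-Yang-Mills connections in stable vector bundles. \emph{Comm. Pure Appl. Math.} 39 (1986).

\bibitem{Zim} R. J. Zimmer. \emph{Ergodic Theory and Semisimple Groups}. Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
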